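\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ft{\mathfrak{t}}
\def\al{\alpha}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\we{\wedge}
\def\sm{\setminus}
\def\ip{\mathbin{\lrcorner}}
\def\ddb{i\partial\overline\partial}
\def\Re{\mathop{\mathrm{Re}}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\parskip2pt

\centerline{\Large\bf Fixed points in closed G$_2$ geometry}

\vskip25pt

\begin{quote}\small
{\bf Abstract.} Closed $G_2$ structures invariant by a circle action with fixed
points are constructed on compact simply-connected 7-manifolds of infinitely
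many homotopy types. This solves the $G_2$ version of the problem of
non-Hamiltonian circle actions. It is also shown that, on a compact manifold, a
circle with fixed points can belong to a 2-torus of automorphisms of a closed
$G_2$ structure, but never to a 3-torus.
\end{quote}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected 7-manifold with a closed $G_2$ structure, by
which is meant a positive 3-form $\varphi$ satisfying $d\varphi=0$ \cite{Br}.
Let $K$ be a vector field, not identically zero, whose flow preserves
$\varphi$. Then $K$ is a Killing field for the metric determined by $\varphi$.
If $\varphi$ is also coclosed, that metric is Ricci-flat, so $K$ is parallel by
Bochner's theorem and vanishes nowhere. We are concerned with the question of
whether $K$ can have zeros when $\varphi$ is merely closed.

Much of Bochner's theorem survives. The identity
\[ (K\ip\varphi)\we(K\ip\varphi)\we\varphi=6|K|^2\,\mathrm{vol} \]
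prevents the closed 2-form $K\ip\varphi$ from being exact. Podest\`a and Raffero
\cite{PR} proved that, when $\varphi$ is not parallel, its connected
automorphism group is a torus of dimension at most $\min\{6,b_2(M)\}$. They also
showed that the stabilizers have dimension at most 2, and that the action is free
if the torus has dimension at least 5. Their results leave open whether
stabilizers of positive dimension occur at all. None does in the published
compact examples known to us, which begin with the nilmanifold of Fern\'andez
\cite{Fer}. On non-compact $G_2$ manifolds, on the other hand, circle actions
with fixed points are familiar, and their 3-dimensional fixed sets represent
D6-branes \cite{AW}.

The corresponding question in symplectic geometry is whether a circle action
with fixed points on a compact manifold must be Hamiltonian. Frankel proved that
it must in the K\"ahler case \cite{Fr}. McDuff found a 6-dimensional
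counterexample \cite{McD}, and Tolman found one with isolated fixed points
\cite{Tol}. Such manifolds necessarily have $b_1>0$. In the $G_2$ setting, the
non-exact form has degree 2, and the fundamental group need not play any role.

We shall prove that \emph{a circle action preserving a closed $G_2$ structure can
have fixed points, even if $M$ is simply connected} (Theorem~\ref{main}). In
these examples, the action is free away from two copies of $C\times S^1,$ where
$C$ is a Riemann surface whose genus can be arbitrarily large. We also determine
the tori in which a circle with fixed points can lie: dimension 2 is possible
(Proposition~\ref{two}), whereas \emph{a torus of automorphisms of dimension at
least 3 always acts locally freely} (Theorem~\ref{three}).

As in \cite{McD,Tol}, the examples are built from a one-parameter family of
circle bundles over a 4-manifold, whose Euler class jumps when one crosses the
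fixed set. Ours is a K3 surface $X$. Each jump is modelled on a K\"ahler
threefold $Y,$ and the second jump undoes the first because the K\"ahler form
appears there with the opposite sign. The difficulty is to change that sign
without letting $\varphi$ degenerate. This is achieved by adding the imaginary
part of the holomorphic 2-form of $X,$ which is harmless near the fixed set and
supplies the missing positivity in between.

\[ S^1\!\times\! Z_+\ \ \hbox{---}\ \ Y_+\!\times\! S^1\ \ \hbox{---}\ \
P\!\times\!(-6,6)\!\times\! S^1\ \ \hbox{---}\ \ Y_-\!\times\! S^1\ \
\hbox{---}\ \ S^1\!\times\! Z_- \]
\[\hbox{Figure 1: The five pieces of a simply-connected example}\]

\medskip

\begin{center}
\begin{tabular}{|l|c|l|}\hline
\multicolumn{3}{|c|}{\sc Summary of notation}\\\hline\hline
symbol & lives on & meaning\\\hline\hline
$\al,\si,\beta$ & $X$ & hyperk\"ahler 2-forms\\
$\iota$ && complex conjugation\\
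$s$ && section of $L$ with zero set $C$\\\hline
$\theta$ & $P$ & connection 1-form\\\hline
$\Om$ & $Y$ & holomorphic volume form\\
$\om_Y$ && K\"ahler form\\\hline
$\psi,\ \om$ & $N$ & closed 3-form and 2-form\\\hline
$\Upsilon_\pm$ & $Z_\pm$ & holomorphic volume form\\
$\kappa_\pm$ && K\"ahler form\\\hline
\end{tabular}
\end{center}

\medskip

Section~\ref{prel} contains two tests for positivity and fixes the K3 surface.
The threefold $Y$ is described in Section~\ref{conic}, and two copies of it are
joined in Section~\ref{neck}. In Section~\ref{caps}, we close the remaining ends
with quotients of the type introduced by Borcea and Voisin \cite{Bor,Voi}.
Section~\ref{T3} is independent of the construction. It combines Poincar\'e
duality with the graph of singular orbits that Madsen and Swann associate to a
toric $G_2$ manifold \cite{MS}.

\section{Preliminaries}\label{prel}

A 3-form on a real 7-dimensional vector space is \emph{positive} if some linear
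isomorphism with $\C^3\oplus\R$ takes it to
\[ \textstyle \Re(dz_1\we dz_2\we dz_3)+
\frac i2\sum_{k=1}^3 dz_k\we d\overline z_k\we dy. \]
No orientation is prescribed in advance, so $-\varphi$ is positive whenever
$\varphi$ is. Our first test is the linear algebra behind the taming condition
of \cite{Don}.

\begin{lemma}\label{tame}
Let $\Om$ be a non-zero $(3,0)$-form on $\C^3,$ and $\om$ a real 2-form whose
$(1,1)$ component is positive or negative definite. Then $\Re\Om+\om\we dy$ is a
positive 3-form.
\end{lemma}

\begin{proof}
Suppose first that $\om$ has type $(1,1)$. By rescaling $y,$ we can multiply
$\om$ by any non-zero constant. Choose this constant so that $\om$ is positive
definite and $\Om$ has the standard norm. A suitable unitary basis then yields
the form above.

In general, $\om=\om^{1,1}+\xi\ip\Re\Om$ for some real vector $\xi$ in $\C^3$.
The shear $w\mapsto w+dy(w)\xi$ pulls back $\Re\Om+\om^{1,1}\we dy$ to
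$\Re\Om+\om\we dy$.
\end{proof}

Next, consider the 2-forms
\begin{equation}\label{triple}
\al=e^{12}+e^{34},\qquad \si=e^{13}+e^{42},\qquad \beta=e^{14}+e^{23}
\end{equation}
on $\R^4$. They satisfy
\[ \si+i\beta=(e^1+ie^2)\we(e^3+ie^4),\qquad
\beta+i\al=(e^1+ie^3)\we(e^4+ie^2). \]
These are $(2,0)$-forms for complex structures $J$ and $I,$ whose K\"ahler forms
are $\al$ and $\si$ respectively.

\begin{lemma}\label{fff}
If $f_1,f_2,f_3$ extend $e^1,\ldots,e^4$ to a basis of $(\R^7)^*,$ and $c>0,$
then
\[ f_1\we\si+f_2\we\al+f_3\we\beta+c\,f_1\we f_2\we f_3 \]
is positive.
\end{lemma}

\begin{proof}
This form equals
\[ \Re\big((\beta+i\al)\we(f_3-if_2)\big)+(\si+c\,f_2\we f_3)\we f_1, \]
and Lemma~\ref{tame} applies.
\end{proof}

From now on, $(X,J)$ is the quartic surface
\[ z_0^4+z_1^4+z_2^4=z_3^4 \]
in $\CP^3,$ and $\iota\colon X\to X$ is complex conjugation. The fixed set
$\Sigma$ of $\iota$ is a 2-sphere. Fix an integer $n\ge1$ and put
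$L=\mathcal O(n)|_X$. Yau's theorem \cite{Yau} provides a unique Ricci-flat
K\"ahler form $\al$ in the class $2\pi c_1(L),$ and uniqueness implies that
$\iota^*\al=-\al$. We can choose the size and phase of the holomorphic 2-form
$\si+i\beta$ so that $\al,\si,\beta$ have the form \eqref{triple} at each point,
and
\begin{equation}\label{iota}
\iota^*\si=\si,\qquad \iota^*(\beta+i\al)=-(\beta+i\al).
\end{equation}
In particular, $\al\we\si=0$. Moreover, $\iota$ is a holomorphic isometry of the
K\"ahler surface $(X,I,\si),$ in which $\Sigma$ is a complex curve.

Give $L$ a Hermitian metric with curvature form $\al,$ and let $P$ be its unit
circle bundle. If $u$ denotes a non-zero point of $L$ and $t=\log|u|,$ then the
connection 1-form $\theta$ of $P$ satisfies
\begin{equation}\label{theta}
2\,\partial t=dt+i\theta,\qquad d\theta=-\al,\qquad \ddb|u|^2=d(|u|^2\theta).
\end{equation}
By Bertini's theorem, $L$ has a holomorphic section $s$ that vanishes
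transversally along a connected curve $C$. The genus of $C$ is $2n^2+1$.

\section{A conic bundle}\label{conic}

Throughout this section, $X$ carries the complex structure $J$. Inside the total
space of $L\oplus\C,$ consider
\begin{equation}\label{Y}
Y=\big\{(p,u,v):\ uv=s(p),\ \ |u|<3,\ \ |v|<3\big\}.
\end{equation}
This is a smooth threefold, since $s$ vanishes transversally. The circle acts by
\[ (p,u,v)\ \longmapsto\ (p,\lambda u,\lambda^{-1}v),\qquad|\lambda|=1. \]
The fixed set is the copy of $C$ on which $u=v=0,$ and the action is free
elsewhere. Conic bundles of this sort, equipped with K\"ahler forms obtained by
cutting off a potential, are well known in mirror symmetry; see \cite{AAK}.

We shall multiply $s$ by a small constant, and assume at once that $|s|<1$. The
regions of $Y$ where $|u|\ge1$ and where $|v|\ge1$ are then disjoint. The first
is an annulus bundle in $L,$ on which $v=s/u$. The second is the product of $X$
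with an annulus, on which $u=s/v$ and we write
\[ v=e^{r-i\vartheta}. \]
Thus $Y$ is the interior of a compact manifold with two boundary components. We
call $\{2<|u|<3\}$ the \emph{$u$-collar}, and $\{2<|v|<3\}$ the
\emph{$v$-collar}.

\begin{lemma}\label{Om}
There is an invariant holomorphic volume form $\Om$ on $Y$ such that
\[ \Re\Om=\left\{\begin{array}{ll}
\theta\we\si+dt\we\beta&\hbox{on the $u$-collar,}\\[3pt]
d\vartheta\we\si-dr\we\beta&\hbox{on the $v$-collar.}
\end{array}\right. \]
\end{lemma}

\begin{proof}
Trivialize $L$ holomorphically over an open set, so that $u$ and $s$ become
functions. The product of $\si+i\beta$ with any $(1,0)$-form on $X$ vanishes.
Hence the two expressions
\[ \Om=-i(\si+i\beta)\we\frac{du}u=i(\si+i\beta)\we\frac{dv}v \]
agree where $uv\ne0,$ and are independent of the trivialization. The first is a
volume form where $u\ne0,$ and the second where $v\ne0$. What remains is the
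curve $C,$ of complex codimension 2, across which $\Om$ extends without zeros.
The formulae for $\Re\Om$ follow from \eqref{theta} and the definition of
$r,\vartheta$.
\end{proof}

\begin{lemma}\label{omY}
After multiplying $s$ by a sufficiently small positive constant, $Y$ has an
invariant K\"ahler form $\om_Y$ such that
\[ \om_Y=\left\{\begin{array}{ll}
d\big((|u|^2-10)\theta\big)&\hbox{on the $u$-collar,}\\[3pt]
10\al+2e^{2r}d\vartheta\we dr&\hbox{on the $v$-collar.}
\end{array}\right. \]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function equal to 1 on $[0,1]$ and to 0 on $[2,\infty),$
and set
\[ \om_Y=10\al+\ddb\Phi,\qquad \Phi=\chi(|v|)\,|u|^2+\chi(|u|)\,|v|^2. \]
The expressions on the collars follow from \eqref{theta}.

The form $10\al+\ddb|u|^2$ is K\"ahler on the disc bundle $\{|u|^2<10\}$ in $L,$
since it is the sum of $(10-|u|^2)\al$ and a positive vertical form. Where
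$|u|,|v|\le1,$ we have $\Phi=|u|^2+|v|^2,$ so there $\om_Y$ is the restriction of
a K\"ahler form on an open subset of $L\oplus\C$.

Where $1\le|u|\le3,$ we have
\[ \Phi=|u|^2+\chi(|u|)\,|s|^2|u|^{-2}. \]
This converges to $|u|^2$ in $C^2$ on a fixed compact subset of $L$ as $s$ is
scaled to zero, so $\om_Y$ is eventually positive on it. In the same way,
$\Phi$ converges to $|v|^2$ where $1\le|v|\le3$.
\end{proof}

Let $y\in\R/\Z$ be the coordinate on a second circle. Take two copies $Y_+,Y_-$
of $Y,$ and define
\begin{equation}\label{phipm}
\varphi_\pm=\Re\Om+(\pm\om_Y+\beta)\we dy
\end{equation}
on $Y_\pm\times S^1$. These forms are closed and invariant. Since $\beta$ has
type $(2,0)+(0,2)$ on $Y,$ both are positive by Lemma~\ref{tame}.

\section{Reversing the K\"ahler form}\label{neck}

We now join the $u$-collars of $Y_+$ and $Y_-$. On that of $Y_\pm,$ introduce
the coordinate
\[ x=\pm(|u|^2-10). \]
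It identifies the two collars with the subsets $\{-6<x<-1\}$ and $\{1<x<6\}$ of
$P\times(-6,6)$. Let
\[ N=Y_+\ \cup\ \big(P\times(-6,6)\big)\ \cup\ Y_- \]
be the resulting 6-manifold. The circle acts on $N,$ rotating the fibres of $P$
in the middle piece.

\begin{proposition}\label{join}
There are closed invariant forms $\psi$ and $\om$ on $N$ such that
$\varphi=\psi+\om\we dy$ is positive on $N\times S^1,$ and equals $\varphi_\pm$
on $Y_\pm\times S^1$.
\end{proposition}

\begin{proof}
On $P\times(-6,6),$ set
\[ \psi=\theta\we\si+dx\we(a\,\al+b\,\beta),\qquad \om=d(x\theta)+\beta, \]
where $a,b$ are functions of $x$. Both forms are closed, because
$d\theta\we\si=-\al\we\si=0$.

On the collars, we have $t=\frac12\log(10-|x|)$ and $\pm\om_Y=d(x\theta)$. Lemma
\ref{Om} therefore shows that $\varphi$ matches \eqref{phipm} provided
\begin{equation}\label{ab}
a=0,\qquad b=-\frac{\operatorname{sgn}x}{2(10-|x|)}\qquad\hbox{for }|x|>1.
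\end{equation}
To examine positivity, expand $d(x\theta)=dx\we\theta-x\al$ to obtain
\[ \varphi=\theta\we\si+(a\,dx-x\,dy)\we\al+(b\,dx+dy)\we\beta
-\theta\we dx\we dy. \]
In the notation of Lemma~\ref{fff},
\[ f_1\we f_2\we f_3=(a+xb)\,\theta\we dx\we dy, \]
so $\varphi$ is positive if $a+xb<0$.

Extend the function $b$ of \eqref{ab} smoothly so that $xb<0$ for all $x\ne0$.
Take $a\le0,$ supported in $(-1,1),$ with $a(0)<0$. Then $a+xb<0$ throughout.
\end{proof}

\begin{remark}
Had we omitted $\beta$ from \eqref{phipm}, the factor $a+xb$ would have been
replaced by $xb,$ which vanishes at $x=0$ however $a$ and $b$ are chosen.
\end{remark}

The two ends of $N$ are the $v$-collars, on which $\log2<r<\log3$. It is
convenient to lengthen them, by letting $r$ range over the interval
\[ R=(\log2,\ 4-\log2). \]
Choose a smooth positive function $h$ on $R$ that equals $2e^{2r}$ for $r<\log3$
and satisfies $h(4-r)=h(r)$. By Lemmas \ref{Om} and~\ref{omY}, we can extend our
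forms to the lengthened collar of $Y_\pm$ by
\begin{equation}\label{long}
\psi=d\vartheta\we\si-dr\we\beta,\qquad
\om=\pm(10\al+h\,d\vartheta\we dr)+\beta.
\end{equation}
If we define
\[ z=y-r\mp10iy,\qquad \eta=\pm h\,dr\we dy, \]
then on this collar
\begin{equation}\label{rot}
\varphi=\Re\big((\beta+i\al)\we dz\big)+(\si+\eta)\we d\vartheta.
\end{equation}
Now $z$ is a local complex coordinate on the annulus $A=R\times\R/\Z,$ and $\eta$
is a positive multiple of $\frac i2dz\we d\overline z=\pm10\,dr\we dy$. So
$\varphi$ remains positive, by Lemma~\ref{tame} with $d\vartheta$ in place of
$dy$.

We already have enough for a compact example.

\begin{proposition}\label{two}
There is a compact connected 7-manifold with a closed $G_2$ structure invariant
by an effective action of a 2-torus, in which one circle subgroup has fixed
points.
\end{proposition}

\begin{proof}
Let $N'$ be a second copy of $N,$ with the inverse circle action. Equip
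$N'\times S^1$ with the form $-\psi+\om\we dy$. This is positive, being the
pullback of $-\varphi$ by $y\mapsto-y$.

By \eqref{long}, the map $(r,\vartheta)\mapsto(4-r,-\vartheta)$ of each lengthened
collar preserves $\om$ and changes the sign of $\psi$. It also inverts the circle
action. Use it to identify each of the two collars of $N$ with the corresponding
one of $N'$. The result is a compact 6-manifold with a circle action fixing four
copies of $C$. Its product with $S^1$ has a closed $G_2$ structure invariant by
this action and by translation in $y$.
\end{proof}

\section{Simply-connected examples}\label{caps}

Formula \eqref{rot} exchanges the roles of the two circles, and replaces $J$ by
$I$. It presents each end of $N\times S^1$ as the product of a circle orbit with
a K\"ahler threefold, namely $(X,I)\times A$. We shall close the end by folding
this threefold in half. The sign $\pm$ affects only the complex structure of $A$
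and the form $\eta,$ and we suppress it for the moment.

The holomorphic involution
\[ j(p,r,y)=(\iota(p),\ 4-r,\ -y) \]
of $X\times A$ preserves both $(\beta+i\al)\we dz$ and $\si+\eta,$ by
\eqref{iota}. Its fixed set consists of two copies of $\Sigma,$ lying over
$(r,y)=(2,0)$ and $(2,\frac12)$. Along these curves, the quotient
$Z_0=(X\times A)/j$ is modelled on $\C\times(\C^2/{\pm1})$. Let $Z\to Z_0$ be the
blow-up of the singular set, and $D$ the exceptional divisor. Then $Z$ is smooth,
and has a single end, which we identify with the subset $\{r<\log3\}$ of
$X\times A$.

We shall use a theorem of Varouchas \cite{Var}. Suppose that a complex space is
covered by open sets carrying continuous strongly plurisubharmonic functions
whose differences are pluriharmonic. The theorem provides smooth strongly
plurisubharmonic functions with the same differences.

\begin{lemma}\label{cap}
The threefold $Z$ has a holomorphic volume form $\Upsilon$ and a K\"ahler form
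$\kappa$ that equal $(\beta+i\al)\we dz$ and $\si+\eta$ respectively on its end.
\end{lemma}

\begin{proof}
The blow-up $T^*\CP^1\to\C^2/{\pm1}$ is crepant, so $(\beta+i\al)\we dz$ induces
the required form $\Upsilon$.

Put $\kappa_0=\si+\eta$. Its $j$-invariant local potentials descend to continuous
strongly plurisubharmonic functions on $Z_0$. Varouchas's theorem therefore gives
a continuous function $f_0$ for which $\kappa_0+\ddb f_0$ is a smooth K\"ahler
form on the complex space $Z_0$. The pullback of this form to $Z$ is
semi-positive, and degenerates only in directions tangent to the exceptional
projective lines. The bundle $\mathcal O(-D)$ has a Hermitian metric that is
trivial outside a compact neighbourhood of $D,$ with curvature positive on those
lines. Adding a small multiple of this curvature produces a K\"ahler form on $Z$.
On $Z\sm D,$ it equals $\kappa_0+\ddb f$ for a smooth function $f$.

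It remains to remove $f$ from the end. Let $\zeta$ be a smooth function of
$|r-2|$ with values in $[0,1],$ equal to 1 for $|r-2|\le\frac14$ and to 0 for
$|r-2|\ge\frac12$. The form
\[ \kappa_1=\kappa_0+\ddb(\zeta f) \]
extends across $D,$ and is K\"ahler outside the compact set on which
$\frac14\le|r-2|\le\frac12$. On each fibre $X$ inside that set, it is a convex
combination of two K\"ahler forms. Hence
\[ \kappa=\kappa_1+\Lambda\,\rho\,\eta \]
is K\"ahler for a large constant $\Lambda,$ if $\rho\ge0$ is a smooth function of
$|r-2|$ that is positive on $[\frac14,\frac12]$ and supported in $(0,\frac34)$.
Since $2-\log3>\frac34,$ we have $\kappa=\kappa_0$ on the end.
\end{proof}

\begin{lemma}\label{pi1}
Both $Y$ and $Z$ are simply connected.
\end{lemma}

\begin{proof}
The subset $\{v\ne0\}$ of $Y$ can be identified with
\[ \{(p,v)\in X\times\C:\ \tfrac13|s(p)|<|v|<3\}, \]
and retracts onto $X\times S^1$. Its complement has real codimension 2, and $X$ is
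simply connected, so $\pi_1(Y)$ is generated by a circle orbit. The orbit is
contractible, because $Y$ is connected and contains fixed points.

The fixed set of $j$ has real codimension 4 in $X\times A$. It follows that
$\pi_1(Z\sm D)$ is the infinite dihedral group generated by the lifts of $j$ to
$X\times R\times\R$ that fix $(r,y)=(2,0)$ and $(2,\frac12)$. Each generator is
represented by a small loop around a component of $D$. Since $\pi_1(Z\sm D)$ maps
onto $\pi_1(Z),$ the latter is trivial.
\end{proof}

We can now assemble the pieces in Figure 1.

\begin{theorem}\label{main}
For each $n\ge1,$ there is a compact simply-connected 7-manifold $M_n$ with a
closed $G_2$ structure invariant by a circle action with fixed points. The fixed
set consists of two copies of $C\times S^1,$ where $C$ has genus $2n^2+1,$ and
the action is free elsewhere. The manifolds $M_n$ represent infinitely many
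homotopy types.
\end{theorem}

\begin{proof}
Let $Z_\pm,\Upsilon_\pm,\kappa_\pm$ be given by Lemma~\ref{cap} for the two
choices of sign. Let the circle act on $S^1\times Z_\pm$ by translating the
coordinate $\vartheta$ of the first factor. The invariant 3-form
\[ \Re\Upsilon_\pm+\kappa_\pm\we d\vartheta \]
is closed, and is positive by Lemma~\ref{tame}. On the end of $S^1\times Z_\pm,$
it coincides with \eqref{rot}.

Take $N$ with its original collars, and identify the two ends of $N\times S^1$
with those of $S^1\times Z_+$ and $S^1\times Z_-$. This defines a compact
connected manifold $M_n,$ to which the circle action and the 3-form of
Proposition~\ref{join} both extend. The action is free except on the copy of
$C\times S^1$ in each of $Y_\pm\times S^1$.

The five pieces form a chain with connected overlaps, so their fundamental groups
generate $\pi_1(M_n)$. By Lemma~\ref{pi1}, and the fact that $\pi_1(P)$ is
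generated by a fibre, we need only consider a circle orbit and a loop in the $y$
direction. The first contracts to a fixed point. The second can be moved across
$N$ into $Z_+,$ where it is contractible. Thus $M_n$ is simply connected.

Finally, the sum of the Betti numbers of a compact manifold with a circle action
is at least that of its fixed set \cite{Bre}. Therefore
\[ \textstyle\sum_k b_k(M_n)\ge16(n^2+1), \]
and the last assertion follows.
\end{proof}

\begin{remark}
The 3-form restricts to $\pm10\,\al\we dy$ on the two components of the fixed set,
so it orients the two copies of $C\times S^1$ in opposite ways. By Bochner's
theorem, none of these $G_2$ structures is torsion-free.
\end{remark}

\section{Actions of a 3-torus}\label{T3}

In our examples, the contributions of different fixed components to the Euler
class cancel. When a 3-torus acts, the 3-form itself supplies a cohomology class
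against which all such contributions have the same sign. The local description of
the orbit space below is that of \cite{MS}, and we include its proof since it
requires no assumption on the torsion.

Let $T$ be a 3-torus acting effectively on a compact connected 7-manifold $M,$ and
preserving a $G_2$ structure $\varphi$. Fix a volume element on the Lie algebra
$\ft,$ whose elements we regard as vector fields on $M$. Let $B=M/T,$ and let
$\Gamma\subset B$ be the set of orbits of dimension less than 3.

\begin{lemma}\label{graph}
The space $B$ is an oriented rational homology 4-manifold. The set $\Gamma$ is a
finite trivalent graph, possibly with some components that are circles. Over the
interior of an edge, the stabilizer is a circle, and the slice representation is
$\R\oplus\C^2$ with the Hopf action on $\C^2$.
\end{lemma}

\begin{proof}
The stabilizer $H$ of a point acts faithfully on the tangent space there. It is
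thus an abelian subgroup of $G_2,$ so $\dim H\le2,$ and it fixes every vector
tangent to the orbit.

If $\dim H=1,$ then $H$ fixes two independent vectors and their cross product. It
therefore lies in the subgroup $SU(2)$ that acts trivially on the associative
3-plane they span. Being abelian, it is a maximal circle of $SU(2)$. The slice is
as stated, and its quotient is $\R\times\R^3,$ with $\Gamma$ corresponding to
$\R\times\{0\}$.

If $\dim H=2,$ then $H$ fixes one vector, and is a maximal torus of $SU(3)$ acting
on the slice $\C^3$. The map
\[ (z_1,z_2,z_3)\ \longmapsto\
\big(|z_1|^2-|z_3|^2,\ |z_2|^2-|z_3|^2,\ z_1z_2z_3\big) \]
identifies the quotient with $\R^4,$ and the three coordinate axes give three
edges meeting at a vertex.

Thus $B$ is a topological manifold near $\Gamma$. Its open subset $B\sm\Gamma$ is
an orbifold, which acquires an orientation from those of $M$ and $\ft$. This
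orientation extends across $\Gamma,$ which has codimension 3.
\end{proof}

\begin{theorem}\label{three}
If a torus of dimension at least 3 acts effectively on a compact connected
7-manifold and preserves a closed $G_2$ structure, then all its stabilizers are
finite.
\end{theorem}

\begin{proof}
Suppose that some circle subgroup has a fixed point. Let $T$ be a 3-dimensional
subtorus containing it, so that $\Gamma$ has at least one edge. (We count circle
components as edges.) For a basis $K_1,K_2,K_3$ of $\ft$ of unit volume, set
\[ \nu=\varphi(K_2,K_3,\cdot)\,K_1+\varphi(K_3,K_1,\cdot)\,K_2
+\varphi(K_1,K_2,\cdot)\,K_3. \]
This $\ft$-valued 1-form is independent of the basis. Since $\varphi$ is closed
and invariant, Cartan's formula shows that $d\nu=0$ and that
$\varphi(K_1,K_2,K_3)$ is constant. The constant vanishes, as one sees by
evaluating over $\Gamma$. Hence $\nu$ is the differential of an invariant function
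near each orbit, and defines a class in $H^1(B,\ft)$.

For each edge $E,$ choose a generator $K_E\in\ft$ of its stabilizer, with period
$2\pi$. Extend it to a basis $K_E,K_2,K_3$ of unit volume. Over $E,$ the cross
product $K_2\times K_3$ spans the summand $\R$ of the slice, and we use it to
orient $E$. Since the vector field $K_E$ vanishes there,
\[ \nu(K_2\times K_3)=|K_2\times K_3|^2K_E\in\ft. \]
Consequently,
\begin{equation}\label{length}
\int_E\nu=\ell_EK_E,\qquad \ell_E>0.
\end{equation}

Over $B\sm\Gamma,$ the action is locally free and has a real Chern class
$c\in H^2(B\sm\Gamma,\ft)$. Let $S_E$ be a small 2-sphere linking $E,$ oriented by
means of $E$ and $B$. By Lemma~\ref{graph}, the $T$-bundle over $S_E$ is induced
from the Hopf bundle by the inclusion of the stabilizer, so
\[ c(S_E)=\varepsilon K_E,\qquad \varepsilon=\pm1. \]
The sign $\varepsilon$ does not depend on $E$. For it is determined by data in a
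single tangent space, namely the 3-form, the oriented plane
$\langle K_2,K_3\rangle,$ and the linear action of $K_E$. Any two such sets of data
are equivalent, since $G_2$ is transitive on orthonormal pairs, and the stabilizer
$SU(2)$ of a pair is transitive on the generators of its maximal circles.

Now consider the exact sequence
\[ H^2(B\sm\Gamma,\ft)\longrightarrow H^3(B,B\sm\Gamma,\ft)
\longrightarrow H^3(B,\ft). \]
Poincar\'e duality identifies the second map with
$H_1(\Gamma,\ft)\to H_1(B,\ft),$ and the image of $c$ under the first with the
cycle
\[ \textstyle\sum_E c(S_E)\otimes E=\varepsilon\sum_E K_E\otimes E. \]
This cycle therefore bounds in $B$. Evaluating $\nu$ on it and using
\eqref{length}, we obtain
\[ \textstyle\sum_E\ell_E\,K_E\otimes K_E=0 \]
in $\ft\otimes\ft$. This is impossible, as the sum is non-empty and each term is
non-zero and positive semi-definite.
\end{proof}

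\begin{remark}
Proposition~\ref{two} shows that the number 3 in Theorem~\ref{three} cannot be
lowered. The theorem also implies that a 2-dimensional stabilizer could only
occur if the connected automorphism group were itself a 2-torus with a fixed
point. We have not decided whether this can happen.
\end{remark}

\end{document}
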